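\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{itheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{idefinition}[itheorem]{Definition}

\newcommand\bR{{\mathbb R}}
\newcommand\bS{{\mathbb S}}
\newcommand\bB{{\mathbb B}}
\newcommand\bE{{\mathbb E}}
\newcommand\eps{\varepsilon}
\newcommand\pit{\pi_{\triangle}}
\newcommand\one{{\mathbf 1}}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}

\title{Almost parkable convex sets and almost Euclidean spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

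\begin{document}
\maketitle

\begin{abstract}
A convex subset of a convex body $B\ni 0$ is \emph{$\lambda$-parkable} if one of its translates contains the origin and lies in $\lambda B$. Chirvasitu showed that in dimension $n\ge 3$ only centered ellipsoids have all their convex subsets $1$-parkable. We prove the optimal stable form of this theorem. If merely the triangles in $B$ are $(1+\eps)$-parkable, $\eps\le 1$, then the Banach--Mazur distance from $B$ to the ball is at most $n^{c\sqrt\eps}$. This is sharp for all $n$ and $\eps$, up to the absolute constant $c$. We also find the exact constant with which a convex set can be parked in all centrally symmetric sets containing it.

The method also gives a linear stability estimate for Blaschke's illumination theorem, and a dimension-free one for Kakutani's projection theorem.
\end{abstract}

\section*{Introduction}

Our subject is the quantitative form of two theorems of Chirvasitu \cite{chi}, which answer Questions 31 and 32 of Bergman \cite{berg}. Both concern moving a convex set onto the origin without leaving a given container. Here the container is allowed to expand.

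Convex sets are always non-empty compact subsets of $\bR^n$. A \emph{convex body} has interior points and contains $0$, possibly on its boundary. A set $B$ is \emph{centrally symmetric} if $B=-B$.

\begin{idefinition}
Let $B\ni0$ and $C$ be convex sets and let $\lambda\ge1$. We call $C$ \emph{$\lambda$-parkable in $B$} if $C-v\subseteq\lambda B$ for some $v\in C$.
\end{idefinition}

Bergman's parkability is the case $\lambda=1$. The first theorem of \cite{chi} says that for $n\ge3$, a set that is parkable in every centrally symmetric convex set containing a translate of it has a center of symmetry. We measure the two properties as follows.

\begin{idefinition}
Let $\upsilon(C)$ be the least $\lambda\geq 1$ such that $C$ is $\lambda$-parkable in every centrally symmetric convex set containing a translate of $C$. Let $\alpha(C)$ be the least $\alpha\ge0$ such that a translate of $C$ lies in $(1+\alpha)\frac{C-C}2$.
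\end{idefinition}

Thus $\alpha(C)=0$ exactly when $C$ has a center of symmetry. In terms of the Minkowski asymmetry $s$ of $C$, one has $\alpha=(s-1)/(s+1)$. Write $C|H$ for the orthogonal projection of $C$ on a subspace $H$.

\begin{itheorem}\label{th.sym}
For every convex set $C\subset\bR^n$, $n\ge3$,
\[
\upsilon(C)=1+\sup_{\dim H=n-1}\alpha(C|H)
\qquad\text{and}\qquad
\frac{n+1}{n+5}\,\alpha(C)\le\upsilon(C)-1\le\alpha(C).
\]
\end{itheorem}

The second theorem of \cite{chi} is the one that mainly concerns us. It says that a convex body in $\bR^n$, $n\geq 3$, in which all convex subsets are parkable is an ellipsoid centered at $0$.

\begin{idefinition}
For a convex body $B$, let $\pi(B)$ be the infimum of the $\lambda\geq 1$ such that every convex subset of $B$ is $\lambda$-parkable in $B$. Define $\pit(B)\le\pi(B)$ in the same way using only triangles, degenerate ones included. Let $d(B)$ be the Banach--Mazur distance to the ball: the least $d$ such that $B$ contains an ellipsoid $E$ and lies in a translate of $dE$.
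\end{idefinition}

Our main result determines the order of the largest possible value of $\log d(B)$, for all dimensions and all parking constants at once.

\begin{itheorem}\label{th.ell}
There is an absolute constant $c$ such that the following hold for all $n\ge3$ and $\eps\ge0$.
\begin{enumerate}
\item[(i)] Every convex body $B\subset\bR^n$ with $\pit(B)\le1+\eps$ satisfies
\[
d(B)\le n^{c\min(1,\sqrt\eps)}.
\]
If $\eps\le1/c$, the bound is achieved by ellipsoids centered at $0$.
\item[(ii)] Some centrally symmetric convex body $B\subset\bR^n$ has $\pi(B)\le1+\eps$ and
\[
d(B)\ge n^{\min(1,\sqrt\eps)/126}.
\]
\end{enumerate}
\end{itheorem}

Chirvasitu's theorem is the case $\eps=0$, and our proof does not use it. No symmetry or smoothness is assumed. Triangles cannot be replaced by segments, since a segment in a centrally symmetric body is parked by its midpoint. The centering needs a restriction on $\eps$: a half-ball has $0$ on its boundary and $\pi\le2$. The constant $c$ is not explicit, because one step of the proof uses compactness.

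For centrally symmetric $B$, the number $\pi(B)$ compares the radius of a convex set about its own points with its Chebyshev radius. In that setting the case $\eps=0$, including the sufficiency of triangles, goes back to Klee \cite{klee} and Garkavi \cite{gar}; see also \cite{amir}. We know of no earlier bound on $d(B)$ in terms of $\pi(B)$. Among neighboring results, Gruber \cite{gru} proved a stability theorem for Blaschke's characterization of ellipsoids. B\"or\"oczky \cite{bor} proved one, for bodies of revolution, for the characterization by symmetric sections. Ivanov, Mamaev and Nordskova \cite{imn} gave a local version of the exact Blaschke--Kakutani theorem.

The proof of Theorem \ref{th.ell} takes place mostly in $\bR^3$. Parking the sections at height $\sqrt\eps$ shows that the Gauss map of $B$ sends half-spaces into half-spaces, with errors of order $\sqrt\eps$ in both its argument and its value. The difficulty is that the Gauss map could magnify the first error, for instance at an edge of $B$. We rule this out by reconstructing its value at an arbitrary point from its values at four random points, much as in self-correction for linearity tests \cite{blr}. An approximate form of the fundamental theorem of projective geometry then shows that the Gauss map is within $O(\sqrt\eps)$ of that of an ellipsoid.

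This three-dimensional result has two further uses, described in Section \ref{se.illum}. One is a linear stability estimate for the third theorem of \cite{chi}, on illuminated bodies. The other is a dimension-free estimate for normed spaces in which all subspaces are almost $1$-complemented.

\section{Preliminaries}\label{se.prel}

The constants implied by $O(\cdot)$ are absolute. Applied to vectors or matrices, the symbol bounds their Euclidean norms. We write $\bB$ and $\bS$ for the unit ball and sphere of $\bR^3$, and $e_1,e_2,e_3$ for its standard basis.

\subsection{Convex geometry}

We use freely the theorems of Helly, Carath\'eodory, John and Brunn--Minkowski, and Blaschke's selection theorem; see \cite{sch}. John's theorem gives $d(B)\le n$. The support function $h=h_C$ of a convex set has even and odd parts
\[
h^\pm(\xi)=\tfrac12\bigl(h(\xi)\pm h(-\xi)\bigr),
\]
and $h^+$ is the support function of $\frac12(C-C)$.

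Let $F$ be a sublinear function and $\partial F$ its subdifferential. Then $\xi\in\partial F(x)$ means that $\xi\cdot x=F(x)$ and $\xi\cdot y\le F(y)$ for all $y$. In particular $\partial F(tx)=\partial F(x)$ for $t>0$. If $\gamma$ is a smooth curve, then $F\circ\gamma$ is locally Lipschitz, and wherever its derivative exists it equals $\xi\cdot\gamma'$ for every $\xi\in\partial F(\gamma)$. For a set $U$, we write $\partial F(U)$ for the union of the sets $\partial F(x)$, $x\in U$.

A \emph{gauge} is a sublinear function that is positive away from $0$. A convex body $B$ with $0$ in its interior is the set $\{F\le1\}$ for a unique gauge $F$. A gauge on $\bR^3$ is \emph{$\eta$-round} if $|F-1|\le\eta$ on $\bS$.

The following standard estimate says that subgradients are Lipschitz on average.

\begin{lemma}\label{le.osc}
If $F$ is a gauge on $\bR^3$ with $F\le2$ on $\bS$, and $0<r\le1$, then
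\[
\int_{\bS}\diam\partial F(y+r\bB)\,dy=O(r).
\]
\end{lemma}
\begin{proof}
Put $\rho=2r$. For $y\in\bR^3$ and $\xi_0\in\partial F(y)$, the function $\phi(z)=F(y+z)-F(y)-\xi_0\cdot z$ is convex and non-negative. If $|z|\le\rho$ and $\xi\in\partial F(y+z)$, then $\phi(z+\rho a)\ge\rho(\xi-\xi_0)\cdot a$ for all $a\in\bS$. Since $2\rho\bB\subset\co\{\pm4\rho e_i\}$, we get
\[
\rho|\xi-\xi_0|\le\sum_{i=1}^3\bigl(F(y+4\rho e_i)+F(y-4\rho e_i)-2F(y)\bigr).
\]
An $L$-Lipschitz function $f$ on $\bR$ satisfies $\int_{-2}^2(f(s+t)+f(s-t)-2f(s))\,ds\le2Lt^2$. Hence $\diam\partial F(y+2r\bB)$ has integral $O(r)$ over $[-2,2]^3$. Finally, $\partial F(y+r\bB)\subseteq\partial F(ty+2r\bB)$ for $y\in\bS$ and $1\le t\le2$, and we integrate in polar coordinates.
\end{proof}

\subsection{Banach and Hilbert spaces}

All spaces are real. A norm is \emph{Euclidean} if it comes from an inner product, and $d(X)$ stands for $d$ of the unit ball of $X$. The only characterization of ellipsoids we take for granted is Kakutani's.

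\begin{theorem}[\cite{kak}]\label{th.kak}
A norm on $\bR^3$ is Euclidean if every two-dimensional subspace is the range of a projection of norm $1$.
\end{theorem}

To pass from dimension $3$ to dimension $n$ we use an approximate Jordan--von Neumann theorem. Its proof combines Kwapie\'n's argument \cite{kwa} with a device from \cite{flm} for limiting the number of vectors. Compare \cite{pas}, where the loss is quadratic in $n$.

\begin{lemma}\label{le.jn}
Let $X$ be a normed space of dimension $n\ge2$ in which
\[
K^{-1}\le\frac{\|x+y\|^2+\|x-y\|^2}{2(\|x\|^2+\|y\|^2)}\le K
\]
whenever $(x,y)\ne(0,0)$. Then $d(X)\le K^{3\log_2n}$.
\end{lemma}
\begin{proof}
Let $k=\lceil2\log_2n\rceil\le3\log_2n$, and let $\gamma_i$ be independent standard Gaussian variables. The hypothesis gives $K^{-1}\le\bE\|U+V\|^2/(\bE\|U\|^2+\bE\|V\|^2)\le K$ for independent symmetric random vectors $U,V$. Splitting a sum in halves $k$ times, we obtain
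\begin{equation}\label{eq.type}
K^{-k}\sum\|x_i\|^2\le\bE\Bigl\|\sum\gamma_ix_i\Bigr\|^2\le K^k\sum\|x_i\|^2
\end{equation}
for families of at most $2^k$ vectors. The middle term depends only on the covariance $\sum x_i\otimes x_i$. By Carath\'eodory's theorem for cones, any finite family can be replaced by one of at most $\frac12n(n+1)+1\le2^k$ vectors with the same covariance and the same $\sum\|x_i\|^2$. So \eqref{eq.type} holds for all finite families.

For a symmetric tensor $M$, put
\[
p(M)=\inf\Bigl\{K^{2k}\sum\|x_i\|^2-\sum\|y_j\|^2\ :\ M=\sum x_i\otimes x_i-\sum y_j\otimes y_j\Bigr\}.
\]
By \eqref{eq.type} we have $p(0)=0$, so $p$ is finite and sublinear. Any linear functional $L\le p$ satisfies $\|x\|^2\le L(x\otimes x)\le K^{2k}\|x\|^2$. Thus $d(X)\le K^k$.
\end{proof}

\section{The universal parking constant}\label{se.univ}

In this section we prove Theorem \ref{th.sym}. Fix $C\subset\bR^n$, and put
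\[
h=h_C,\qquad \beta=\sup_{\dim H=n-1}\alpha(C|H),\qquad \varphi=h^--\beta h^+.
\]
For a subspace $H$, the inequality $\alpha(C|H)\le\alpha$ holds exactly when $h^--\alpha h^+$ is bounded above on $H$ by a linear function. In particular $\beta\le\alpha(C)\le1$.

First we test $C$ against the containers used in \cite{chi}, and let their two ends recede to infinity.

\begin{lemma}\label{le.lower}
We have $\upsilon(C)\ge1+\beta$.
\end{lemma}
\begin{proof}
Let $\lambda=\upsilon(C)$ and $H=z^\perp$ with $|z|=1$. The set $B_t=\co\bigl((C+tz)\cup(-C-tz)\bigr)$ has support function $h^+(\xi)+|h^-(\xi)+tz\cdot\xi|$. Choose $v_t\in C$ with $C-v_t\subseteq\lambda B_t$, and let $t\to\infty$ along a sequence for which $v_t\to v$.

Fix $\xi\in H$. By the intermediate value theorem, for large $t$ there are $s_t\to0$ with $h^-(\xi+s_tz)+ts_t=0$. At $\xi_t=\xi+s_tz$ the inclusion gives $h(\xi_t)-v_t\cdot\xi_t\le\lambda h^+(\xi_t)$. In the limit, $h^-(\xi)-(\lambda-1)h^+(\xi)\le v\cdot\xi$. Hence $\alpha(C|H)\le\lambda-1$.
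\end{proof}

The converse rests on the following inequality.

\begin{lemma}\label{le.nvec}
For any $\xi_1,\dots,\xi_n\in\bR^n$ we have $\sum\varphi(\xi_i)\le h(\sum\xi_i)$.
\end{lemma}
\begin{proof}
Let $\zeta=\sum\xi_i$. If $\zeta=0$, the $\xi_i$ lie in a hyperplane. There $\varphi$ is bounded above by a linear function, and the claim follows. In general, write $\varphi(\xi)=\frac{1-\beta}2h(\xi)-\frac{1+\beta}2h(-\xi)$. Subadditivity of $h$ gives $\varphi(\xi_n)\le\varphi(\xi_n-\zeta)+h(\zeta)$. Now apply the first case to $\xi_1,\dots,\xi_{n-1},\xi_n-\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.sym}]
Let $B=-B$ contain a translate of $C$, which we may take to be $C$ itself. Put $\psi=h-(1+\beta)h_B$. Then $\psi\le0$, and $\psi\le\varphi$ because $h_B\ge h^+$. To park $C$ with constant $1+\beta$ we need a point of $C$ in all the sets $\{v:v\cdot\xi\ge\psi(\xi)\}$.

Suppose there is none. These sets all contain $0$, so by Helly's theorem $C$ misses the intersection of $n$ of them, given by $\xi_1,\dots,\xi_n$. Separate the convex set $\{(v\cdot\xi_i-\psi(\xi_i))_i:v\in C\}$ from the non-negative orthant. This yields $t_i\ge0$ with
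\[
h\Bigl(\sum t_i\xi_i\Bigr)<\sum\psi(t_i\xi_i)\le\sum\varphi(t_i\xi_i),
\]
contrary to Lemma \ref{le.nvec}. Together with Lemma \ref{le.lower}, this proves $\upsilon(C)=1+\beta$.

It remains to show that $\alpha(C)\le\frac{n+5}{n+1}\beta$. By Helly's theorem and Farkas' lemma, it suffices to prove that
\[
\sum_{i=0}^nh^-(\xi_i)\le\frac{n+5}{n+1}\,\beta\sum_{i=0}^nh^+(\xi_i)\qquad\text{whenever }\xi_0+\dots+\xi_n=0.
\]
Number the vectors so that $h^+(\xi_0)$ and $h^+(\xi_1)$ are the two smallest values, and put $\zeta=\xi_0+\xi_1$. Then $h^+(\zeta)\le\frac2{n+1}\sum h^+(\xi_i)$. As $n\geq 3$, Lemma \ref{le.nvec} applies to both $(\zeta,\xi_2,\dots,\xi_n)$ and $(\xi_0,\xi_1,-\zeta,0,\dots,0)$. Adding the two inequalities gives $\sum h^-(\xi_i)\le\beta\sum h^+(\xi_i)+2\beta h^+(\zeta)$, as required.
\end{proof}

\section{Approximate parkability and finite-dimensional Banach spaces}\label{se.park}

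We prove Theorem \ref{th.ell} in the following form.

\begin{theorem}\label{th.ell_bis}
There is an absolute $\eps_0>0$ such that the following hold for all $n\ge3$.
\begin{enumerate}
\item[(i)] If $B\subset\bR^n$ is a convex body with $\pit(B)\le1+\eps$ and $0<\eps\le\eps_0$, then $E\subseteq B\subseteq n^{O(\sqrt\eps)}E$ for some ellipsoid $E$ centered at $0$.
\item[(ii)] If $0<\eps\le1$ and $p=2+\sqrt\eps/21$, then the unit ball $B$ of $\ell_p^n$ has $\pi(B)\le1+\eps$ and $d(B)\ge n^{\sqrt\eps/126}$.
\end{enumerate}
\end{theorem}

This is enough. The upper bound for $\eps>\eps_0$ follows from $d(B)\le n$, and for $\eps=0$ by passing to the limit. The lower bound for $\eps>1$ follows from the case $\eps=1$.

\begin{proposition}\label{pr.n=3}
Part (i) of Theorem \ref{th.ell_bis} follows from its case $n=3$.
\end{proposition}
\begin{proof}
Let $V$ be a three-dimensional subspace. A triangle in $B|V$ is the image of a triangle in $B$, so $\pit(B|V)\le1+\eps$. The support function of $B|V$ is the restriction of $h=h_B$ to $V$, which is therefore within a factor $1+O(\sqrt\eps)$ of a Euclidean norm. Since $V$ is arbitrary, $h=(1+O(\sqrt\eps))h^+$, and the norm $h^+$ satisfies the hypothesis of Lemma \ref{le.jn} with $K=1+O(\sqrt\eps)$. So $h$ is within a factor $n^{O(\sqrt\eps)}$ of a Euclidean norm.
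\end{proof}

From now on we work in $\bR^3$. The first step turns parkability into information about normal vectors.

\begin{lemma}\label{le.normal}
Let $B\subset\bR^3$ be a convex body with $0$ in its interior, with gauge $F$, and with $\pit(B)\le1+\eps$, $\eps\geq 0$. Let $u\in\bS$ and $0<t<h_B(u)$. Then there is a vector $v$ with $u\cdot v=t$ such that
\[
\xi\cdot v\ge-\eps\qquad\text{whenever }x\ne0,\ \ u\cdot x\ge tF(x),\ \ \xi\in\partial F(x).
\]
\end{lemma}
\begin{proof}
Let $C=\{x\in B:u\cdot x=t\}$. Any three of the planar convex sets $C\cap(x-(1+\eps)B)$, $x\in C$, have a common point. By Helly's theorem there is $v\in C$ with $C-v\subseteq(1+\eps)B$.

Take $x$ and $\xi$ as in the statement, and put $y=x-sv$. The quantity $u\cdot y-tF(y)$ is non-negative at $s=0$ and non-positive at $s=u\cdot x/t$. Fix $s\ge0$ at which it vanishes. If $y=0$, then $x$ is a positive multiple of $v$ and $\xi\cdot v>0$. Otherwise $y/F(y)\in C$, so that
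\[
F\bigl(y-F(y)v\bigr)\le(1+\eps)F(y).
\]
Thus the convex function $\sigma\mapsto F(x-\sigma v)$ has mean slope at most $\eps$ on $[s,s+F(y)]$. Its subgradient $-\xi\cdot v$ at $0$ is therefore at most $\eps$.
\end{proof}

Next we obtain a preliminary bound with no rate.

\begin{lemma}\label{le.cpt}
For each $\eta>0$ there is $\eps>0$ such that every convex body $B\subset\bR^3$ with $\pit(B)\le1+\eps$ has a linear image with an $\eta$-round gauge.
\end{lemma}
\begin{proof}
Suppose that $B_k$ are counterexamples with $\pit(B_k)\to1$. After linear maps, each $B_k$ contains a ball of radius $1$ and lies in a ball of radius $3$. As $0\in B_k$, a subsequence converges to a convex body $B$. Every triangle in $B$ is a limit of triangles in the $B_k$, so $\pit(B)=1$. It suffices to show that $B$ is an ellipsoid centered at $0$.

Let $\rho$ be the radial function of $B$. Parking a longest chord parallel to $\theta\in\bS$ shows that the radial function of $B-B$ is at most $\rho(\theta)+\rho(-\theta)$. By the Brunn--Minkowski inequality,
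\[
8\vol B\le\vol(B-B)\le\frac13\int_\bS\bigl(\rho(\theta)+\rho(-\theta)\bigr)^3d\theta\le\frac43\int_\bS\bigl(\rho(\theta)^3+\rho(-\theta)^3\bigr)d\theta=8\vol B.
\]
Hence $\rho(\theta)=\rho(-\theta)$ almost everywhere. So $B=-B$, and its gauge $F$ is a norm.

Fix $u\in\bS$, apply Lemma \ref{le.normal} with $\eps=0$, and let $w$ be a limit point of $v/|v|$ as $t\to0$. Then $u\cdot w\ge0$, and $F$ is non-decreasing in the direction $w$ throughout the half-space $u\cdot x>0$. A norm is not monotone on an entire line, so $u\cdot w>0$. It follows that $F(y+sw)\ge F(y)$ for $y\perp u$ and $s\ge0$, and by symmetry for all $s$. The projection on $u^\perp$ along $w$ thus has norm $1$, and Theorem \ref{th.kak} applies.
\end{proof}

The conclusion of Lemma \ref{le.normal} is an approximate, one-sided version of what \cite{chi} calls the dual Blaschke property. We name it accordingly.

\begin{definition}
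A gauge $F$ on $\bR^3$ is \emph{$\delta$-dual Blaschke} if for each $u\in\bS$ there is $w(u)\in\bS$ such that
\begin{equation}\label{eq.H}
w(u)\cdot\xi\ge-\delta\qquad\text{whenever }x\ne0,\ \ u\cdot x\ge\delta|x|,\ \ \xi\in\partial F(x).
\end{equation}
\end{definition}

The central result of the paper is that this property is stable with a linear rate, even at the level of first derivatives.

\begin{proposition}\label{pr.core}
There is an absolute $\eta>0$ with the following property. If $0<\delta\le\eta$ and $F$ is an $\eta$-round, $\delta$-dual Blaschke gauge, then there is a Euclidean norm $F_0$ such that
\[
F(x)=F_0(x)+O(\delta),\qquad\xi=\nabla F_0(x)+O(\delta)\qquad\text{for all }x\in\bS,\ \xi\in\partial F(x).
\]
\end{proposition}

The next three lemmas are stated under these hypotheses, with $\eta$ sufficiently small. We write $a\approx b$ when $|a-b|$ is bounded by a function of $\eta$ alone that tends to $0$ with $\eta$. Choose $g(x)\in\partial F(x)$ for $x\ne0$, constant along rays, and put $\nu=g/|g|$. For $x\in\bS$ we have $|g(x)|\le1+\eta$ and $g(x)\cdot x\ge1-\eta$, so
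\[
g(x)\approx\nu(x)\approx x.
\]
By \eqref{eq.H}, the unit vector $w(u)$ then has almost non-negative inner product with almost the whole hemisphere centered at $u$. Hence $w(u)\approx u$. Finally, for $y\in\bS$ put
\[
\omega_r(y)=\diam\partial F(y+r\bB)+\diam\partial F(-y+r\bB).
\]

We begin by making \eqref{eq.H} two-sided, at the cost of an error $\omega$.

\begin{lemma}\label{le.equator}
Let $2\delta\le r\le\frac14$, and let $y,u\in\bS$ satisfy $|u\cdot y|\le r$. Then both $w(u)\cdot g(y)$ and $\nu(y)+\nu(-y)$ are $O(\delta+\omega_{2r}(y))$.
\end{lemma}
\begin{proof}
Put $\kappa=2(\delta+\omega_{2r}(y))$. The points $z=\pm y+2ru$ satisfy $u\cdot z\ge r\ge\delta|z|$. So \eqref{eq.H} gives
\begin{equation}\label{eq.pm}
w(u)\cdot\nu(\pm y)\ge-\kappa .
\end{equation}
The same holds with any unit vector $u'\perp y$ in place of $u$.

The vector $m=\nu(y)+\nu(-y)$ is orthogonal to $\nu(y)-\nu(-y)\approx2y$. If $m\ne0$, we can therefore choose $u'\perp y$ with $w(u')\approx u'\approx-m/|m|$. Then $-\frac12|m|\ge w(u')\cdot m\ge-2\kappa$, so $|m|\le4\kappa$. Now \eqref{eq.pm} gives $-\kappa\le w(u)\cdot\nu(y)\le|m|+\kappa\le5\kappa$.
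\end{proof}

Lemma \ref{le.osc} says that this error is $O(\delta)$ at most points. The self-correction step shows that it is $O(\delta)$ at every point.

\begin{lemma}\label{le.crease}
We have $\omega_{4\delta}(p)=O(\delta)$ for every $p\in\bS$.
\end{lemma}
\begin{proof}
Choose an orthonormal basis $a_1,a_2$ of $p^\perp$ and an angle $t\in[\pi/6,\pi/3]$ uniformly at random. Each of the four points $p\cos t\pm a_i\sin t$ has a bounded density on $\bS$. By Lemma \ref{le.osc}, we can fix a choice for which $\omega_{14\delta}=O(\delta)$ at all four.

The two points $y_\pm=p\cos t\pm a_2\sin t$ lie in $a_1^\perp$ and make an angle between $\pi/3$ and $2\pi/3$. So $g(y_+)$ and $g(y_-)$ span a plane with a unit normal $n_1\approx a_1$. Consider
\[
u_\pm=\frac{\pm a_1+7\delta p}{\sqrt{1+49\delta^2}}.
\]
By Lemma \ref{le.equator} with $r=7\delta$, each of $w(u_+)$ and $w(u_-)$ has inner product $O(\delta)$ with both $g(y_+)$ and $g(y_-)$. Since $w(u_\pm)\approx\pm a_1$, it follows that
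\[
w(u_\pm)=\pm n_1+O(\delta).
\]

Let $z\in p+4\delta\bB$ and $\xi\in\partial F(z)$. Then $u_\pm\cdot z\ge6\delta-4\delta\ge\delta|z|$ for both signs, so \eqref{eq.H} gives $n_1\cdot\xi=O(\delta)$. Exchanging $a_1$ and $a_2$, we find $n_2\approx a_2$, also independent of $z$ and $\xi$, with $n_2\cdot\xi=O(\delta)$. Moreover
\[
p\cdot\xi=z\cdot\xi+O(\delta)=F(p)+O(\delta).
\]
The vectors $n_1,n_2,p$ are almost orthonormal, so these three relations determine $\xi$ up to $O(\delta)$. The same argument applies to $-p$.
\end{proof}

Lemma \ref{le.equator} with $r=2\delta$ now gives $\nu(-y)=-\nu(y)+O(\delta)$ for all $y$, and $w(u)\cdot g(y)=O(\delta)$ whenever $y\perp u$. The latter implies
\begin{equation}\label{eq.det}
\det\bigl(g(x),g(y),g(z)\bigr)=O(\delta)\qquad\text{if }x,y,z\ne0\text{ are linearly dependent}.
\end{equation}
So $g$ is an approximate collineation of the projective plane. We show that it is close to a projective map, using the doubling argument of Hyers \cite{hyers}.

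\begin{lemma}\label{le.proj}
There is a matrix $A\approx I$ such that $g(x)$ is within $O(\delta)$ of the line $\bR Ax$ for every $x\ne0$.
\end{lemma}
\begin{proof}
Let $\one=(1,1,1)$. Write $\sqrt3\,g(\one)=\sum t_ig(e_i)$, where $t_i\approx1$, and define $A$ by $Ae_i=t_ig(e_i)$. The map $G=A^{-1}g$ satisfies \eqref{eq.det} and $G(x)\approx x/|x|$. Moreover $G(x)$ is exactly parallel to $x$ for $x=e_1,e_2,e_3,\one$.

We must show that $G(x)$ is within $O(\delta)$ of $\bR x$. Our normalization is symmetric in the coordinates, and $\nu$ is odd up to $O(\delta)$. So it is enough to treat $x=(a,b,1)$ with $|a|,|b|\le1$. For such points write
\[
G(a,b,1)=\mu\cdot\bigl(\Phi(a,b),\Psi(a,b),1\bigr),\qquad\mu=\mu(a,b)\ge\tfrac12,
\]
and put $\phi(a)=\Phi(a,0)$ and $\psi(b)=\Psi(0,b)$. Applying \eqref{eq.det} to the triples $e_2,(a,b,1),(a,0,1)$ and $e_1,(a,b,1),(0,b,1)$ gives
\[
\Phi(a,b)=\phi(a)+O(\delta),\qquad\Psi(a,b)=\psi(b)+O(\delta).
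\]
In addition $\phi(0)=\psi(0)=0$, and $\phi(1)=1+O(\delta)$ because $\Phi(1,1)=1$.

Let $q=e_1+e_2$. The triples $e_1,e_2,q$ and $e_3,\one,q$ show that $G(q)=\mu'q+O(\delta)$ with $\mu'\ge\frac12$. The triple $q,(a,0,1),(a+s,s,1)$ then shows that $\Phi-\Psi$ takes the same value at $(a,0)$ and $(a+s,s)$, up to $O(\delta)$. That is,
\[
\phi(a+s)=\phi(a)+\psi(s)+O(\delta)\qquad\text{for }a,\,s,\,a+s\in[-1,1].
\]
Taking $a=0$ gives $\psi=\phi+O(\delta)$. So the bounded function $\chi(s)=\phi(s)-s$ is additive up to $O(\delta)$, with $\chi(0)=0$ and $\chi(1)=O(\delta)$. Up to errors $O(\delta)$, we therefore have
\[
\chi(s)=\tfrac12\chi(2s)\ \text{ on }[0,\tfrac12],\qquad
\chi(s)=-\chi(1-s)\ \text{ on }[\tfrac12,1],\qquad
\chi(s)=-\chi(-s)\ \text{ on }[-1,0].
\]
Hence $\sup|\chi|\le\frac12\sup|\chi|+O(\delta)$, so $\chi=O(\delta)$. We conclude that $\Phi(a,b)=a+O(\delta)$ and $\Psi(a,b)=b+O(\delta)$.
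\end{proof}

It remains to see that $A$ is almost symmetric. This holds because $g$ is a gradient.

\begin{proof}[Proof of Proposition \ref{pr.core}]
Write $A=S+N$ with $S$ symmetric and $N$ skew, and let $Q(x)=x\cdot Sx=x\cdot Ax$. Lemma \ref{le.proj} and the identity $x\cdot g(x)=F(x)$ give
\begin{equation}\label{eq.log}
\frac{g(x)}{F(x)}=\frac{Sx+Nx}{Q(x)}+O(\delta),\qquad x\in\bS.
\end{equation}
Let $f=\log F-\frac12\log Q$, and let $\gamma(t)=a\cos t+b\sin t$ with $a,b$ orthonormal. Then $N\gamma\cdot\gamma'=Na\cdot b$, so \eqref{eq.log} yields
\[
(f\circ\gamma)'=\frac{Na\cdot b}{Q(\gamma)}+O(\delta)\qquad\text{almost everywhere}.
\]
The left side integrates to zero over a period, and $Q\approx1$ on $\bS$. Hence $Na\cdot b=O(\delta)$ for all such $a,b$, which means $N=O(\delta)$. The same formula now shows that $f$ is constant on $\bS$ up to $O(\delta)$.

So a suitable multiple $F_0$ of $\sqrt Q$ satisfies $F=F_0+O(\delta)$ on $\bS$. Since $\nabla F_0=F_0\,Sx/Q$, equation \eqref{eq.log} gives $g=\nabla F_0+O(\delta)$. By Lemma \ref{le.crease}, every element of $\partial F(x)$ equals $g(x)+O(\delta)$.
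\end{proof}

For the lower bound we need to know that centering a random variable increases its $L_p$ norm only to second order in $p-2$. The best constant here was found by Franchetti \cite{fra}, but a crude estimate will do.

\begin{lemma}\label{le.center}
Let $p=2+\tau$ with $0<\tau\le1$. Every bounded real random variable $Z$ satisfies
\[
\bE|Z|^p\ge(1-210\tau^2)\,\bE|Z-\bE Z|^p.
\]
\end{lemma}
\begin{proof}
Write $Z=Y+m$ with $\bE Y=0$. We may assume $\bE|Y|^p=1$. Clarkson's inequality, followed by convexity, gives
\[
|y+m|^p\ge2\bigl|y+\tfrac m2\bigr|^p+2\bigl|\tfrac m2\bigr|^p-|y|^p\ge|y|^p+p|y|^\tau ym+\tfrac14|m|^p.
\]
We also have $\bigl||y|^\tau y-y\bigr|\le\tau(1+|y|^p)$, as one checks separately for $|y|\le1$ and $|y|\ge1$. Hence $|\bE|Y|^\tau Y|\le2\tau$, and
\[
\bE|Z|^p\ge1-6\tau|m|+\tfrac14|m|^p.
\]
The right side is at least $1$ unless $|m|^{1+\tau}<24\tau$. In that case $|m|\le24\tau\cdot\tau^{-\tau}<35\tau$.
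\end{proof}

\begin{proof}[Proof of Theorem \ref{th.ell_bis}]
(i) By Proposition \ref{pr.n=3} we may take $n=3$. By Lemma \ref{le.cpt} we may assume that $B$ has an $\eta$-round gauge $F$, with $\eta$ as in Proposition \ref{pr.core}. Given $u\in\bS$, apply Lemma \ref{le.normal} with $t=\sqrt\eps$ and put $w(u)=v/|v|$. If $u\cdot x\ge2t|x|$ then $u\cdot x\ge tF(x)$. Since $|v|\ge t$, we get $w(u)\cdot\xi\ge-\eps/t=-t$ for $\xi\in\partial F(x)$. Thus $F$ is $2\sqrt\eps$-dual Blaschke, and Proposition \ref{pr.core} gives the claim.

(ii) Let $\tau=\sqrt\eps/21$, so that $210\tau^2\le\eps/2$. Let $C\subseteq B$ be convex, and let $Z$ range over the $C$-valued random vectors. The minimax theorem, and Lemma \ref{le.center} applied to each coordinate, give
\[
\min_{v\in C}\max_{x\in C}\|x-v\|_p^p=\max_Z\min_{v\in C}\bE\|Z-v\|_p^p\le\max_Z\bE\|Z-\bE Z\|_p^p\le\frac1{1-\eps/2}\le1+\eps.
\]
So $\pi(B)\le1+\eps$. On the other hand, the classical formula $d(\ell_p^n)=n^{1/2-1/p}$ gives $d(B)\ge n^{\tau/6}$.
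\end{proof}

\section{Illuminated bodies and almost contractive projections}\label{se.illum}

Proposition \ref{pr.core} makes no reference to parking, and we close with two other applications of it.

Blaschke \cite{bla} characterized ellipsoids by their planar shadow boundaries. His regularity assumptions were removed in \cite{mar}, and by another method in \cite{chi}. We thicken the plane to a slab.

\begin{theorem}\label{th.illum}
Let $B\subset\bR^3$ be a convex body with support function $h$, and let $\delta\ge0$. Suppose that for each $w\in\bS$ there is a slab
\[
\Sigma=\{x:|u\cdot x-b|\le\delta h^+(u)\},\qquad u\in\bS,\ b\in\bR,
\]
such that every line parallel to $w$ that meets $B$ also meets $B\cap\Sigma$. Then $d(B)\le1+O(\delta)$, and the linear order is optimal.
\end{theorem}

The hypothesis is affinely invariant. It says that a slice of relative width $\delta$ casts the same shadow as $B$. With $\delta=0$, it holds for the weakly Blaschke bodies of \cite{chi}.

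\begin{proof}
We may assume that $\delta$ is small and positive. The body $D=\frac12(B-B)$ has support function $h^+$, and it satisfies the hypothesis with the same $u$ and with $b=0$.

Consider a limit of such bodies $D$, taken in John's position, as $\delta\to0$. For each $w$, the limit body is mapped into itself by a projection along $w$ onto a plane. The transpose is a projection on $w^\perp$ of norm $1$ for the dual norm. By Theorem \ref{th.kak}, the limit is an ellipsoid. So after a linear map we may assume that $h^+$ is $\eta$-round.

Fix $w$. For each $\xi_0\perp w$, the face $\partial h^+(\xi_0)$ of $D$ contains a point $x_0$ with $|u\cdot x_0|\le\delta h^+(u)\le2\delta$. In particular $u$ is not orthogonal to $w$, and we choose its sign so that $u\cdot w>0$. Any $\xi$ with $w\cdot\xi>0$ has the form $\xi_0+su$ with $\xi_0\perp w$ and $s>0$. Monotonicity of $\partial h^+$ gives $u\cdot x\ge u\cdot x_0\ge-2\delta$ for all $x\in\partial h^+(\xi)$. So $h^+$ is $2\delta$-dual Blaschke, with the letters $u$ and $w$ exchanged. By Proposition \ref{pr.core}, after another linear map we have
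\[
\tfrac12\bigl(\partial h(\xi)-\partial h(-\xi)\bigr)=\partial h^+(\xi)\subseteq\xi+O(\delta)\bB,\qquad\xi\in\bS.
\]
This has two consequences. First, each face $\partial h(\xi)$ of $B$ has diameter $O(\delta)$. Second, $u\cdot\xi=O(\delta)$ for all unit $\xi\perp w$, so that $u=\pm w+O(\delta)$.

Choose points $x(\xi)\in\partial h(\xi)$. For unit $\xi\perp w$ the face $\partial h(\xi)$ meets $\Sigma$, so $u\cdot x(\xi)=b+O(\delta)$. Therefore $w\cdot x(\xi)$ is constant up to $O(\delta)$ on the circle $\bS\cap w^\perp$. Translate $B$ so that this constant is $0$ for $w=e_1,e_2,e_3$. Then $x(e_i)$ is within $O(\delta)$ of $\bR e_i$. For any $\xi\in\bS$, the vector $\xi\times e_i$ is orthogonal to both $\xi$ and $e_i$, so
\[
(\xi\times e_i)\cdot x(\xi)=(\xi\times e_i)\cdot x(e_i)+O(\delta)=O(\delta),\qquad i=1,2,3.
\]
Thus $x(\xi)\times\xi=O(\delta)$, and $h$ has derivative $O(\delta)$ along great circles. Since $h^+=1+O(\delta)$ on $\bS$, we conclude that $h=1+O(\delta)$ there.

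For optimality take $h=\|\cdot\|_{2+\tau}$ with $\tau>0$ small. Then $\nabla h(\xi)=\xi+O(\tau)$ on $\bS$, so the hypothesis holds with $u=w$, $b=0$ and $\delta=O(\tau)$. On the other hand $d(B)\ge3^{\tau/6}$.
\end{proof}

The second application concerns projections. Kalton \cite{kal} proved that an infinite-dimensional Banach space whose finite-dimensional subspaces are all $(1+\eps)$-complemented, $\eps\leq 1$, is $(1+O(\sqrt\eps))$-isomorphic to a Hilbert space, and that this order is optimal. We obtain the same bound in every finite dimension from $3$ on. In contrast with Theorem \ref{th.ell}, the dimension does not enter the estimate.

\begin{theorem}\label{th.compl}
There is an absolute $\eps_1>0$ with the following property. Let $X$ be a real normed space with $3\le\dim X<\infty$, in which every subspace is the range of a projection of norm at most $1+\eps$, where $0<\eps\le\eps_1$. Then $d(X)\le1+O(\sqrt\eps)$.
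\end{theorem}

\begin{remark}
Kalton's paper also studies finite-dimensional spaces, and Gruber \cite{gru} studies almost planar shadow boundaries. We have not been able to compare Theorems \ref{th.illum} and \ref{th.compl} with the detailed estimates in those two papers, and there may be some overlap. The idea of projecting onto the graph of an operator, used below, comes from the complemented subspace theorem of Lindenstrauss and Tzafriri \cite{lt}.
\end{remark}

Put $\delta=\sqrt\eps$. For $x\ne0$ choose a norming functional $\xi_x$, constant along rays. Set $[x,y]=\|x\|\xi_x(y)$ and $[0,y]=0$. This bracket is linear in $y$, and $[x,x]=\|x\|^2$.

\begin{lemma}\label{le.bracket}
Assume the hypotheses of Theorem \ref{th.compl}.
\begin{enumerate}
\item[(1)] Each three-dimensional subspace $V$ carries an inner product with
\[
[x,y]=\langle x,y\rangle_V+O(\delta)\|x\|\|y\|,\qquad x,y\in V.
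\]
\item[(2)] If $P$ is a projection of norm at most $1+\eps$, and $Px=x$, $Py=0$, then
\[
[x,y]=O(\delta)\|x\|\|y\|\qquad\text{and}\qquad\|x+y\|^2=(1+O(\delta))(\|x\|^2+\|y\|^2).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By compactness and Theorem \ref{th.kak}, we may identify $V$ with $\bR^3$ so that its norm $F$ is $\eta$-round. A projection on $u^\perp$ of norm at most $1+\eps$ has the form $x\mapsto x-(u\cdot x)v$, where $u\cdot v=1$ and hence $|v|\ge1$. Applying $\xi\in\partial F(x)$ to the image of $x$ gives $(u\cdot x)(\xi\cdot v)\ge-\eps F(x)\ge-2\eps|x|$. So $F$ is $2\delta$-dual Blaschke with $w(u)=v/|v|$. Take the inner product of the norm $F_0$ from Proposition \ref{pr.core}.

(2) Let $x$ and $y$ be unit vectors, and let $z=x+ty$ with $t=\pm\delta$. Then
\[
\|z\|^2-t[z,y]=[z,Pz]\le(1+\eps)\|z\|^2,
\]
so $t[z,y]\ge-O(\delta^2)$. By (1), $[z,y]=[x,y]+O(\delta)$. The two signs of $t$ give the first assertion, and the second then follows from (1).
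\end{proof}

Let $n=\dim X$, and let $M_k$ be the supremum of $d(E)-1$ over subspaces $E$ of dimension at most $k$. Splitting a subspace into two parts by Lemma \ref{le.bracket}(2) gives
\begin{equation}\label{eq.double}
1+M_{2k}\le(1+O(\delta))(1+M_k).
\end{equation}
Iterating this would lose a factor $\log n$. The next lemma prevents the errors from accumulating.

\begin{lemma}\label{le.boot}
If $2k\le n$ and $M_k$ is below a suitable absolute constant, then $M_k=O(\delta+M_k^2)$.
\end{lemma}
\begin{proof}
Put $\sigma=\delta+M_k$ and let $\dim E\le k$. Choose $E'$ of the same dimension in the kernel of a projection on $E$ of norm at most $1+\eps$. Give $E$ and $E'$ Euclidean norms within a factor $1+M_k$ of their own, and let $|\cdot|$ be the orthogonal sum of these on $W=E\oplus E'$. By Lemma \ref{le.bracket}(2), $\|x\|=(1+O(\sigma))|x|$ on $W$. Polarization and Lemma \ref{le.bracket}(1) then give
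\begin{equation}\label{eq.dot}
[x,y]=x\cdot y+O(\sigma)|x||y|,\qquad x,y\in W.
\end{equation}

Let $U:E\to E'$ be a Euclidean isometry, and let $P$ be a projection of $W$ on its graph, of norm at most $1+\eps$. For $f\in E$ with $|f|=1$, put $x=f+Uf$ and $y=f-Uf$. The vector $y$ is orthogonal to the graph, and $y-Py\in\ker P$. By \eqref{eq.dot} and Lemma \ref{le.bracket}(2),
\[
|Py|^2=-Py\cdot(y-Py)=O(\sigma)|Py|,
\]
so $|Py|=O(\sigma)$. Using Lemma \ref{le.bracket}(1), Lemma \ref{le.bracket}(2) and \eqref{eq.dot} in turn, we obtain
\[
\|f\|^2-\|Uf\|^2=[x,y]+O(\delta)=[x,Py]+O(\delta)=x\cdot Py+O(\delta+\sigma^2).
\]
Here $x\cdot Py$ is a quadratic form in $f$.

The continuous functions on the Euclidean unit sphere of $E$ that lie within a given uniform distance of the quadratic forms make up a closed convex set. We may therefore average over $U$ with respect to Haar measure. The average of $\|Uf\|^2$ is a constant multiple of $|f|^2$. So $\|f\|^2$ is itself within $O(\delta+\sigma^2)$ of a quadratic form on that sphere, and $d(E)\le1+O(\delta+\sigma^2)$.
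\end{proof}

\begin{proof}[Proof of Theorem \ref{th.compl}]
Let $c_1$ be the constant implied in Lemma \ref{le.boot}. We show by induction that $M_k\le2c_1\delta$ for $k\le n/2$, starting from $M_1=0$. Suppose this holds for $k$, and that $k+1\le n/2$. By \eqref{eq.double}, $M_{k+1}\le M_{2k}=O(\delta)$. Lemma \ref{le.boot} improves this to $M_{k+1}\le c_1(\delta+O(\delta^2))\le2c_1\delta$, provided $\eps_1$ is small. Since $n\le4\lfloor n/2\rfloor$, two more applications of \eqref{eq.double} give $M_n=O(\delta)$.
\end{proof}

\end{document}
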